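# Partial Vertex Cover in Bipartite and $k$-Colorable Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the partial vertex cover problem, which asks for a cheapest set of vertices covering a prescribed weight of edges. On bipartite graphs, the best known approximation ratio is $4/3+\varepsilon$. We prove that no ratio below $4/3$ is possible under the Small Set Expansion Hypothesis, unless P = NP. More generally, we determine the approximation threshold for graphs given with a proper $k$-coloring. For every $k\ge2$, we give a deterministic $\frac{2k}{k+1}$-approximation algorithm and prove matching hardness under the same hypothesis, even for unweighted graphs. We also show that neither partial vertex cover nor maximum vertex coverage has a polynomial-time approximation scheme on bipartite graphs, unless NP has randomized subexponential-time algorithms.

## 1. Introduction

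Covering problems usually require every demand to be met. In practice, a planner often has only a service target. For example, a network operator who installs monitors at nodes may need to observe 90% of the traffic and may choose which links to ignore. This is the *partial vertex cover* problem. The network often has additional structure: links may run only between clients and servers, or only between nodes of different types.

For full coverage, the value of such structure is well understood. Vertex cover is solvable in polynomial time on bipartite graphs, and it has a $(2-2/k)$-approximation when a proper $k$-coloring is given (Hochbaum 1983). Less is known for partial coverage. The bipartite case is NP-hard, and the Lagrangian method of Könemann et al. (2011) gives a $(4/3+\varepsilon)$-approximation. It has remained open whether the loss of $4/3$ comes from the method or from the problem.

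We show that, under the Small Set Expansion Hypothesis (SSEH), it comes from the problem. We also find the threshold for every number of colors. It equals $2-2/(k+1)$, which is Hochbaum's ratio with one additional color.

### 1.1. Technical challenges and contributions

**A $\frac{2k}{k+1}$-approximation algorithm.** The classical algorithm buys the support of a half-integral linear programming (LP) solution and leaves out the half-valued vertices of one color. A coverage target creates two difficulties. Leaving out a color may violate the target, and the LP solution need not be half-integral. Treating these difficulties separately loses two factors. We treat them together by comparing $O(k)$ fractional solutions, using LP duality to show that one of them is good. For $k=3$ and $k=4$, our ratios are $3/2$ and $8/5$. The Lagrangian method gives $16/9+\varepsilon$ for $k=3$ and nothing below $2$ for $k\ge4$.

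**Matching hardness.** Under SSEH, every smaller constant ratio is NP-hard, for every $k\ge2$. The reduction must force a solution to leave out the same color throughout the graph. We obtain this property from a product of hard hypergraph bisection instances.

**No approximation scheme for maximum vertex coverage.** We rule out a polynomial-time approximation scheme (PTAS) on bipartite graphs for both the minimization and the maximization version. This result does not need SSEH.

### 1.2. Notations and Terminologies

We write $[k]=\{1,\dots,k\}$ and $y^+=\max\{y,0\}$. The indicator vector of a set $S$ is $\mathbf 1_S$, and vectors are compared coordinatewise. For a vector $x$ on the vertices and an edge $e$, let $x(e)=\sum_{v\in e}x_v$. Throughout,
$$\rho=\frac{2k}{k+1}.$$

Section 2 reviews related work. Section 3 defines the problem and states the hardness result. Section 4 rounds half-integral solutions, and Section 5 gives the general algorithm. Section 6 treats maximum vertex coverage.

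## 2. Literature review

We first discuss partial vertex cover, then its maximization version, and finally the hardness results that we use.

In general graphs, partial vertex cover has several 2-approximation algorithms (Bshouty and Burroughs 1998, Hochbaum 1998, Bar-Yehuda 2001). A better constant is Unique Games hard even for full coverage (Khot and Regev 2008). Halperin and Srinivasan (2002) obtain improvements for bounded degrees. Hochbaum (1998) extends the half-integrality framework of Nemhauser and Trotter (1975) to a budget constraint, and our description of LP vertices is of the same kind.

Könemann et al. (2011) turn a Lagrangian multiplier preserving $r$-approximation for a prize-collecting covering problem into a $(\frac43r+\varepsilon)$-approximation for its partial version. With Hochbaum's rounding, this gives $\frac43(2-\frac2k)+\varepsilon$ on $k$-colored graphs. Thus our algorithmic contribution concerns $k\ge3$; for $k=2$ it only removes the $\varepsilon$. Mestre (2008) shows that black-box use of the Lagrangian method must lose $4/3$. His bound does not apply to arbitrary algorithms. NP-hardness on bipartite graphs is due to Apollonio and Simeone (2014a), Joret and Vetta (2015), and Caskurlu et al. (2017).

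In *maximum vertex coverage*, one chooses a given number of vertices to cover as many edges as possible. On bipartite graphs, LP methods give ratios $4/5$ (Apollonio and Simeone 2014b) and $8/9$ (Caskurlu et al. 2017). Semidefinite programming gives $0.92$ on all graphs (Manurangsi 2019). To our knowledge, no constant-factor hardness was known for either version on bipartite graphs. A preprint of Paschos (2019) claims a PTAS for the bipartite maximization problem. By Theorem 5, that claim can hold only if NP has randomized subexponential-time algorithms.

SSEH was introduced by Raghavendra and Steurer (2010). Our tight lower bound starts from a consequence of it proved by Manurangsi (2018). The closest application known to us is the tight bound of Doron-Arad and Shachnai (2025) for budgeted independent set in bipartite graphs. Section 6 uses the quasi-random PCP of Khot (2006).

## 3. Covering Model and Optimization Problem

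An instance consists of a graph with vertex set $V$, rational vertex costs $c_v>0$, rational edge weights $w_e\ge0$, and a budget $U$. Vertices of cost zero can be bought in advance. We allow parallel edges and *loops*, which are edges with a single endpoint. We are also given a partition $V_1,\dots,V_k$ of $V$, with $k\ge2$, such that every edge with two endpoints joins different classes.

A set $S\subseteq V$ is *feasible* if the edges with no endpoint in $S$ have total weight at most $U$. The goal is to find a feasible set of minimum cost $c(S)$. We denote this minimum by OPT and the largest vertex cost by $c_{\max}$.

The *expansion* of a vertex set in a regular graph is the probability that a random edge from a random vertex of the set leaves the set.

**Hypothesis 1 (SSEH).** For every $\eta>0$, there is $\delta>0$ such that the following cases are NP-hard to distinguish for a regular $n$-vertex graph: some set of $\delta n$ vertices has expansion at most $\eta$, or every such set has expansion at least $1-\eta$.

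**Theorem 1.** *Assume SSEH. For every $k\ge2$ and $\varepsilon>0$, it is NP-hard to approximate partial vertex cover within $\frac{2k}{k+1}-\varepsilon$ on graphs given with a proper $k$-coloring. This holds for simple graphs with unit costs and unit weights.*

We prove Theorem 1 in Appendix A. The next two sections attain this ratio using the relaxation
$$
\begin{aligned}
\min\ &\sum_v c_vx_v\\
\text{s.t. }& x(e)+z_e\ge1\quad\text{for every edge }e,\\
&\sum_e w_ez_e\le U,\qquad x,z\ge0.
\end{aligned}\tag{LP}
$$

We use two operations on instances. To *buy* a vertex, pay for it and delete it together with its edges. To *discard* a vertex, remove it from $V$ and from every edge containing it. An edge that becomes empty is deleted, and its weight is subtracted from $U$. The *residual instance* of an LP solution is obtained by buying all vertices with $x_v=1$ and then discarding all vertices with $x_v=0$.

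## 4. Rounding Half-Integral Solutions

This section develops two rounding tools and applies them to solutions with coordinates in $\{0,\frac12,1\}$.

A *drop vector* is a vector $s\in[0,1]^V$, where $s_v$ represents the probability of leaving out $v$. Its *saving* and *loss* are
$$c(s)=\sum_v c_vs_v,\qquad L(s)=\sum_e w_e\prod_{v\in e}s_v.$$
It is *feasible* if $L(s)\le U$. The first tool is the pipage rounding of Ageev and Sviridenko (2004).

**Lemma 1.** *Given a feasible drop vector $s$, one can find in polynomial time a feasible set of cost at most $c(V)-c(s)+c_{\max}$.*

*Proof of Lemma 1.* Suppose $s_u$ and $s_v$ are both fractional. Along the line $(s_u+tc_v,\ s_v-tc_u)$, the saving is constant and the loss is concave in $t$. We can therefore make one of these coordinates integral without increasing the loss. Repeat until at most one fractional coordinate remains, and set it to zero. Return the vertices whose coordinate is zero. ∎

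The loss is nondecreasing and convex along every nonnegative direction. For drop vectors $s\le t$ with $s$ feasible, define the *truncation* of $(s,t)$ to be $t$ if $t$ is feasible, and otherwise
$$s+\frac{U-L(s)}{L(t)-L(s)}\,(t-s).$$
By convexity, every truncation is feasible. The second tool compares several truncations.

**Lemma 2.** *Let $s,t^1,\dots,t^k$ be drop vectors with $s\le t^j$ for all $j$, and let $\sigma>0$. Define*
$$\Gamma=c(s)+\sum_{j=1}^k c(t^j),\qquad \Lambda=2L(s)+\sum_{j=1}^k\big(L(t^j)-L(s)\big).$$
*Suppose that one of the following conditions holds:*

*(a) $\Lambda\le2U$ and $\Gamma\ge(k+1)\sigma$;*

*(b) $L(s)\le U$, $\sigma\le kU$, and $\Gamma\ge(k+1)\sigma+k(\Lambda-2U)^+$.*

*Then the truncation of some pair $(s,t^j)$ or $(0,t^j)$ has saving at least $\sigma$.*

*Proof of Lemma 2.* Under either condition, $s$ is feasible. Suppose all these truncations save less than $\sigma$. Then $c(s)<\sigma$. Let $J=\{j:L(t^j)>U\}$. We have $c(t^j)<\sigma$ for $j\notin J$, so $\Gamma\ge(k+1)\sigma$ implies that $J$ is nonempty.

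Put $\nu_0=(\sigma-c(s))/(U-L(s))\in(0,\infty]$. Under (a), any $j\in J$ gives $L(s)+L(t^j)\le\Lambda\le2U$. Hence $\nu_0$ is finite, and we set $\nu=\nu_0$. Under (b), we set $\nu=\min\{\nu_0,k\}$. In both cases,
$$c(s)-\sigma\le\nu\,(L(s)-U),\qquad c(t^j)-\sigma<\nu\,(L(t^j)-U)\quad(j\in J).$$
The first inequality follows from $\nu\le\nu_0$. If $\nu=\nu_0$, the second says that the truncation of $(s,t^j)$ saves less than $\sigma$. If $\nu=k<\nu_0$, it follows from $c(t^j)<\sigma L(t^j)/U$ and $\sigma\le kU$.

Since $J\ne\emptyset$ and $L(s)\le U$, summing gives
$$\Gamma-(k+1)\sigma<\nu\Big(L(s)-U+\sum_{j\in J}\big(L(t^j)-U\big)\Big)\le\nu\,(\Lambda-2U).$$
This contradicts either condition. ∎

**Theorem 2.** *Given a feasible solution of (LP) with $x\in\{0,\frac12,1\}^V$, one can find in polynomial time a feasible set of cost at most $\rho\sum_vc_vx_v+c_{\max}$.*

*Proof of Theorem 2.* Pass to the residual instance, which we may assume has a vertex. Every remaining coordinate equals $\frac12$, so the loops have total weight at most $2U$. Apply Lemma 2(a) with $s=0$, $t^j=\mathbf 1_{V_j}$, and $\sigma=c(V)/(k+1)$. Here $\Gamma=c(V)$, and $\Lambda$ is the total loop weight. Lemma 1 gives residual cost at most $\rho\,c(V)/2+c_{\max}$. The vertices already bought cost exactly their LP contribution. ∎

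### Limitations of half-integral rounding

Replacing an LP optimum by a half-integral solution can lose a further constant factor.

**Example 1.** Take a complete bipartite graph with sides $A$ and $B$ of size $N$, whose edges have weight $2N$. Vertices of $A$ have cost 2 and a loop of weight 1. Vertices of $B$ have cost 1. Let $U=3N/4$.

Assigning $\frac14$ to $A$ and $\frac34$ to $B$ is feasible and costs $5N/4$. A half-integral solution must fully cover every edge between the sides. If its smallest coordinate on $A$ is $0$, $\frac12$, or $1$, it costs at least $3N/2$, $3N/2$, or $2N$, respectively.

## 5. An Approximation Algorithm Based on the LP Relaxation

We now round an optimal vertex of (LP) directly. Our main algorithmic result is the following.

**Theorem 3.** *Partial vertex cover on graphs given with a proper $k$-coloring has a deterministic polynomial-time $\frac{2k}{k+1}$-approximation algorithm.*

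This ratio is also the limit of the relaxation, even when each vertex has negligible cost.

**Theorem 4.** *There are unit-cost instances with arbitrarily large OPT for which OPT is at least $\rho$ times the value of (LP).*

*Proof of Theorem 4.* Take a complete $k$-partite graph with $|V_1|=2N$, all other classes of size $N$, and edge weights $2N$. Give each vertex of $V_1$ a loop of weight 1, and let $U=N$. The solution $x\equiv\frac12$ is feasible and costs $(k+1)N/2$. A feasible set can omit vertices from only one class, and it can omit at most $N$ of them. Its cost is therefore at least $kN$. ∎

The proof of Theorem 3 has three steps. We partition the vertices by their LP values, construct a drop vector with a large saving, and remove the additive error by enumeration.

### Step I: partition.

**Lemma 3.** *Let $(x,z)$ be a vertex of the feasible region of (LP). Either $x\in\{0,\frac12,1\}^V$, or there is $\theta\in(0,\frac12)$ such that $x\in\{0,\theta,\frac12,1-\theta,1\}^V$. If $k=2$ and $x$ is not half-integral, then no coordinate equals $\frac12$, and all vertices of value $\theta$ have the same color.*

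*Proof of Lemma 3.* A coordinate above 1 could be perturbed in both directions, so $x\le1$. Consider the graph on the fractional vertices formed by the edges $uv$ with $x_u+x_v=1$. On each nonbipartite component, all coordinates equal $\frac12$. On each bipartite component, $x$ is constant on either side, and the two values sum to 1.

Each bipartite component defines a direction that is $+1$ on one side and $-1$ on the other. If there were two such components, some nonzero combination $d$ of their directions would satisfy $\sum_{e:x(e)<1}w_ed(e)=0$. Perturb $x$ along $d$, and perturb $z_e$ along $-d(e)$ whenever $x(e)<1$. These $z_e$ are positive, and $d(e)=0$ whenever $x(e)=1$. Small perturbations of both signs are therefore feasible, a contradiction.

Thus there is at most one bipartite component. If $k=2$, there are no other components, and the sides of this component lie in the two color classes. ∎

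Fix an optimal vertex $(x,z)$. By Theorem 2, we may assume that it is not half-integral. Pass to the residual instance, and let $A,H,B$ be the sets of vertices with values $\theta,\frac12,1-\theta$, respectively. We use the following notation.

- $A_j,H_j,B_j$ are their intersections with $V_j$.
- $a,h,b$ are their total costs, and $C=a+h+b$.
- $p_A,p_H,p_B$ are the total weights of their loops, and $p=p_A+p_H+p_B$.
- $q$ is the weight of the edges joining two vertices of $A$.
- $r$ is the weight of the edges between $A$ and $H$.

Put
$$\beta=1-2\theta\in(0,1),\qquad \Delta=p_A-p_B+2q+r.$$
The edges with $x(e)<1$ are exactly those counted by $p$, $q$, and $r$. Their fractionally uncovered weight is $(p+\beta\Delta)/2$. We lower the residual budget to this value, so that
$$2U=p+\beta\Delta.\tag{1}$$
If $k=2$, Lemma 3 gives $H=\emptyset$ and $q=0$.

**Lemma 4.** *There are $\lambda,f\ge0$ such that*
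$$a=\lambda(p_A+2q+r)+f,\qquad b=\lambda p_B+f,\qquad h\ge\lambda(p_H+r).\tag{2}$$

*Proof of Lemma 4.* Take optimal dual multipliers $y_e$ for the edge constraints and $\lambda$ for the budget constraint of the LP that was solved. Complementary slackness gives $c_v=\sum_{e\ni v}y_e$ whenever $x_v>0$. It also gives $y_e=\lambda w_e$ when $x(e)<1$, and $y_e=0$ when $x(e)>1$. Let $f$ be the sum of $y_e$ over the edges between $A$ and $B$. Summing the vertex equations over $A$, $B$, and $H$ proves (2). ∎

### Step II: lower bound on the saving.

The residual LP cost is $(C-\beta(a-b))/2$. Define $\sigma$ by
$$(k+1)\sigma=C+k\beta(a-b).\tag{3}$$
Then $C-\sigma$ is exactly $\rho$ times the residual LP cost.

**Lemma 5.** *One can find in polynomial time a feasible drop vector with saving at least $\sigma$.*

*Proof of Lemma 5.* We may assume $\sigma>0$. The proof names $O(k)$ explicit rational vectors, counting the truncations used in Lemma 2. The algorithm computes them and returns the best feasible one. There are four cases.

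**Case 1: $a\le b$.** Here $(k+1)\sigma\le C$. We apply Lemma 2(a) with one of three choices.

- If $\Delta\ge0$, take $s=0$ and $t^j=\mathbf 1_{V_j}$. Then $\Lambda=p\le2U$ and $\Gamma=C$.
- If $\Delta<0$ and $b\le ka$, take $s=\mathbf 1_A$ and $t^j=s+\mathbf 1_{H_j}$. Then $\Lambda=p+\Delta\le2U$ and $\Gamma=(k+1)a+h\ge C$.
- If $b>ka$, take $s=0$ and $t^j=\mathbf 1_{A_j\cup H_j}+(1-\beta)\mathbf 1_{B_j}$. Then $\Lambda=p-\beta p_B\le2U$. Since $k(b-a)\ge b$, we also have $\Gamma=C-\beta b\ge(k+1)\sigma$.

In the remaining cases, $a>b$. Since $a-b=\lambda\Delta$, we have $\lambda>0$. Multiplying all edge weights and $U$ by $\lambda$ changes neither feasibility nor truncations. We may therefore assume $\lambda=1$ in the analysis. With $E=\beta(a-b)>0$, equations (1)–(3) give
$$p_A+2q+r=a-b+p_B,\qquad 2U=p+E,\qquad (k+1)\sigma=C+kE.\tag{4}$$

For $\tau\in[0,1]$, consider the family
$$s=\tau\mathbf 1_A,\qquad t^j=\mathbf 1_{A_j\cup H_j}+\tau\mathbf 1_{A\setminus A_j}.\tag{5}$$
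It has $\Gamma=h+a+k\tau a$. The contribution to $\Lambda$ per unit of weight is $1+\tau$ for a loop in $A$ and $1$ for a loop in $H$. It is $2\tau$ for an edge joining two vertices of $A$ and $\tau$ for an edge between $A$ and $H$. All other edges contribute zero. Hence (4) gives
$$
\begin{aligned}
\Gamma-(k+1)\sigma&=k\tau a-b-k\beta(a-b),\\
\Lambda-2U&=(\tau-\beta)(a-b)-(1-\tau)p_B.
\end{aligned}\tag{6}
$$

**Case 2: $a>b$ and $k\beta\ge1$.** Take $\tau=\beta$ in (5). Then $\Lambda\le2U$ and $\Gamma-(k+1)\sigma=(k\beta-1)b\ge0$. Lemma 2(a) applies.

**Case 3: $a>b$, $k\beta<1$, and $\sigma<kU$.** Take $\tau=1/k$ in (5). By (6),
$$\Gamma-(k+1)\sigma=(1-k\beta)(a-b)\ge k(\Lambda-2U)^+.$$
Lemma 2(b) applies unless $s$ is infeasible. We may thus assume
$$p_A/k+q/k^2>U.\tag{7}$$

Let $\tau_0=\min\{1/k,\sigma/a\}$. If $\tau_0\mathbf 1_A$ is feasible, then (7) forces $\tau_0=\sigma/a$, and we are done. Otherwise,
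$$\tau_0a\le\sigma<kU<k(\tau_0p_A+\tau_0^2q),$$
so $a<kp_A+q$. By (2),
$$q+r+f<(k-1)p_A.\tag{8}$$
Substituting $2U=p+E$ into (7) gives
$$k^2(p_H+p_B+E)<2q-k(k-2)p_A.\tag{9}$$
For $k=2$, this is impossible because $q=0$. Adding twice (8) to (9) gives
$$k^2(p_H+p_B+E)+2(r+f)<(4k-2-k^2)p_A,\tag{10}$$
which is impossible for $k\ge4$.

It remains to treat $k=3$. By (9), $q>3p_A/2$, and hence $a>4p_A$. By (10), both $r$ and $b+3E=f+p_B+3E$ are less than $p_A/2$. Therefore
$$\tau_1:=\frac{a+b+3E}{4a}<\frac9{32}<\frac27.$$
Take $s=\tau_1\mathbf 1_A$ and $t^j=s+\mathbf 1_{H_j}$. Then $\Gamma=4\tau_1a+h=4\sigma$. Using $q+r<2p_A$ from (8), we obtain
$$
\begin{aligned}
\Lambda&=p_H+2\tau_1p_A+2\tau_1^2q+\tau_1r\\
&\le p_H+\tfrac47p_A+\tfrac8{49}(q+r)+\tfrac6{49}r
\le p_H+\tfrac{47}{49}p_A\le2U.
\end{aligned}
$$
Lemma 2(a) applies.

**Case 4: $a>b$, $k\beta<1$, and $\sigma\ge kU$.** First try the truncations of $(0,\mathbf 1_{V_j})$. If they all save less than $\sigma$, then
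$$c(V_j)<\sigma\max\{1,L(\mathbf 1_{V_j})/U\}\qquad(j\in[k]).$$
The losses on the right sum to $p$. If $p>U$, summing and using (4) would give
$$C<\sigma(k-1+p/U)=(k+1)\sigma-\sigma E/U\le(k+1)\sigma-kE=C.$$
Thus $p\le U$, and $c(V_j)<\sigma$ for every $j$. In particular $C<k\sigma$, so
$$\sigma<kE<a-b.\tag{11}$$

Next let $\tau_j=(\sigma-c(H_j))/a$, which lies in $(0,1)$ by (11). Each vector $\mathbf 1_{H_j}+\tau_j\mathbf 1_A$ saves exactly $\sigma$. We show that one of them is feasible.

Let $\ell_j$ be the loop weight of $H_j$, and let $r_j$ be the weight between $A$ and $H_j$. If none of the vectors is feasible, then
$$0\le U-\ell_j<\tau_j(p_A+r_j+\tau_jq)\qquad(j\in[k]).$$
Put $g=\sum_j\tau_j$. The Cauchy–Schwarz inequality gives
$$\Big(\sum_j\sqrt{U-\ell_j}\Big)^2<g\,(kp_A+r+gq).\tag{12}$$
The left side is at least
$$\sum_{i,j}\big(U-\max\{\ell_i,\ell_j\}\big)\ge k^2U-(2k-1)p_H.\tag{13}$$

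To bound the right side, let $\xi=kE/\sigma>1$ and $u=(a-b)/a$. By (4) and (11),
$$ga=k\sigma-h=a+b+kE(1-1/\xi)<2a-(a-b)/\xi.$$
Consequently $g<2\le k$ and $gu\le2u-u^2/\xi\le\xi$. It follows that
$$g^2(a-b)+h\le\xi(ga+h)=k^2E.$$
We now use $2gk\le g^2+k^2$, $2g\le g^2+1$, equation (4), and $h\ge p_H+r$:
$$
\begin{aligned}
2g(kp_A+r+gq)&\le g^2(p_A+2q+r)+k^2p_A+r\\
&\le k^2(E+p_A+p_B)-h+r\\
&\le2k^2U-(k^2+1)p_H.
\end{aligned}
$$
Together with (12) and (13), this yields $(k-1)(k-3)p_H<0$. This is impossible for $k\ge3$. It is also impossible for $k=2$, where $H=\emptyset$. ∎

### Step III: removing the additive error.

Theorem 2 and Lemmas 1 and 5 round any optimal vertex of (LP) to a feasible set of cost at most
$$\rho\sum_vc_vx_v+c_{\max}.\tag{14}$$
Guessing three vertices absorbs the last term.

**Algorithm 1.**

1. Record every feasible set of at most three vertices.
2. For every set $T$ of three vertices, buy $T$ and discard all other vertices of cost greater than $\min_{v\in T}c_v$. If the remaining LP is feasible, round an optimal vertex as in (14), and record the result together with $T$.
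3. Return the cheapest recorded set.

*Proof of Theorem 3.* The algorithm runs in polynomial time and records only feasible sets. If an optimal set has at most three vertices, Step 1 finds it. Otherwise, let $T$ consist of the three most expensive vertices of an optimal set. The remaining LP has value at most $\mathrm{OPT}-c(T)$, and every remaining vertex costs at most $c(T)/3$. Since $\rho\ge4/3$, the recorded set costs at most
$$c(T)+\rho\,(\mathrm{OPT}-c(T))+c(T)/3\le\rho\,\mathrm{OPT}.\qquad∎$$

## 6. Extension to Maximum Vertex Coverage

In this section, we rule out approximation schemes on bipartite graphs without assuming SSEH. We first state the problem from which we reduce.

**Definition 1.** Fix a positive integer $d$ and rationals $\delta,\alpha\in(0,1)$. An instance of $\mathrm{Dense}(d,\delta,\alpha)$ is a hypergraph with $n$ vertices and $m$ hyperedges of size at most $d$. Repeated hyperedges are allowed, and $\delta n$ and $\alpha m$ are integers. The task is to distinguish two cases:

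- **Yes:** some set of $\delta n$ vertices contains at least $\alpha m$ hyperedges.
- **No:** every set of at most $\delta n$ vertices contains at most $\frac23\alpha m$ hyperedges.

The quasi-random PCP of Khot (2006) gives the following. For every $\varepsilon>0$, there is a constant $d$, which may be taken large, and a randomized $2^{O(N^\varepsilon)}$-time reduction from SAT instances of size $N$ to hypergraphs with hyperedges of size at most $d$. For a satisfiable instance, some half of the vertices contains at least a $(1-O(1/d))2^{-(d-1)}$ fraction of the hyperedges. For an unsatisfiable instance, every half contains at most a $2^{-d}+2^{-20d}$ fraction. After duplicating hyperedges, this is a reduction to $\mathrm{Dense}(d,\frac12,\frac74\,2^{-d})$.

**Theorem 5.** *Neither maximum vertex coverage nor partial vertex cover has a PTAS on simple unweighted bipartite graphs, unless $\mathrm{NP}\subseteq\bigcap_{\varepsilon>0}\mathrm{BPTIME}(2^{N^\varepsilon})$.*

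*Proof of Theorem 5.* We show that a PTAS for either problem solves every $\mathrm{Dense}(d,\delta,\alpha)$ in polynomial time. We may assume that $n$ is large. Put
$$M=\lceil20/\alpha\rceil,\qquad \gamma=\frac{\delta}{40dM},\qquad W=Mnm^2,\qquad K=\big(\delta+M(1-\alpha)\big)mn.$$

Replace each hypergraph vertex by a *cloud* of $m$ vertices, and each hyperedge by a cloud of $Mn$ vertices. Join the clouds of $v$ and $e$ completely whenever $v\in e$. Attach $m$ new leaves to every vertex of every hyperedge cloud. The resulting graph is bipartite and has at most $(d+1)W$ edges.

In the Yes case, select the clouds of the $\delta n$ given vertices. Also select all hyperedge clouds except those of $\alpha m$ hyperedges contained in the given set. This uses $K$ vertices and leaves $\alpha W$ edges uncovered.

In the No case, we claim that every set of at most $K+\gamma Mmn$ vertices leaves more than $(\alpha+\gamma)W$ edges uncovered. Suppose some set violates this claim. Replacing selected leaves by their neighbors, we may assume that it contains no leaves. Let $x_v$ and $y_e$ be the unselected fractions of the clouds, with averages $\bar x$ and $\bar y$. Then
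$$\bar y+\frac1m\sum_e y_e\sum_{v\in e}x_v\le\alpha+\gamma,\qquad 1-\bar x\le\delta+M(\bar y-\alpha+\gamma).\tag{15}$$
These inequalities imply
$$1-\bar x\le\delta\Big(1+\frac1{20d}\Big),\qquad \bar y\ge0.95\alpha-\gamma.$$

Form a random set by including each hypergraph vertex $v$ independently with probability $(1-\frac1{10d})(1-x_v)$. Its expected size is at most $(1-\frac1{20d})\delta n$. By Chebyshev's inequality, its size exceeds $\delta n$ with probability $O(1/n)$. Let
$$P=\frac1m\sum_e\prod_{v\in e}(1-x_v).$$
The expected fraction of hyperedges inside the random set is at least $0.9P$. Thus $0.9P\le\frac23\alpha+O(1/n)$, and $P\le0.75\alpha$ for large $n$.

Since $y_e\sum_{v\in e}x_v\ge y_e-\prod_{v\in e}(1-x_v)$, the first expression in (15) is at least
$$2\bar y-P\ge1.15\alpha-2\gamma>\alpha+\gamma.$$
This contradiction proves the claim.

A $(1-\frac{\gamma}{d+1})$-approximation for maximum coverage with $K$ vertices therefore distinguishes the two cases. Since $K\le Mmn$, so does a $(1+\gamma)$-approximation for partial vertex cover with $U=\alpha W$. ∎

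**Remark 1.** SSEH with $\eta=1/3$ makes $\mathrm{Dense}(2,\delta,\frac23\delta)$ NP-hard for some $\delta$. Under SSEH, bipartite maximum vertex coverage is therefore NP-hard to approximate within a fixed constant.

## 7. Concluding remarks

We have shown that the approximation threshold of partial vertex cover on $k$-colored graphs is $2k/(k+1)$ under SSEH. In particular, it is $4/3$ on bipartite graphs. The algorithm and the integrality gap are unconditional, and the exclusion of a PTAS needs only that NP has no randomized subexponential-time algorithms.

Two questions remain. The first is whether Theorem 1 holds without SSEH. Our proof uses the hypothesis only through Lemma 6 below. The second is the exact threshold for maximum vertex coverage on bipartite graphs, which Theorem 5 does not determine.

## Appendix A. Proof of Theorem 1

We use the following hardness result for Max UnCut Hypergraph Bisection. Hyperedges are nonempty.

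**Lemma 6 (Manurangsi 2018).** *Assume SSEH. For every $\delta>0$, the following cases are NP-hard to distinguish for a hypergraph with hyperedge family $\mathcal E$:*

- ***Yes:*** *there is a bisection $(T_0,T_1)$ of the vertices such that each $T_i$ contains at least $(\frac12-\delta)|\mathcal E|$ hyperedges.*
- ***No:*** *every set of at most half the vertices contains at most $\delta|\mathcal E|$ hyperedges.*

We first convert this gap into one about independent sets.

**Lemma 7.** *Assume SSEH. For every $\eta\in(0,\frac1{10})$, the following cases are NP-hard to distinguish for a symmetric relation $\sim$ on an $n$-element set $\Omega$:*

- ***Yes:*** *there is $I\subseteq\Omega$ with $(\frac12-\eta)n\le|I|\le n/2$ such that no $\omega,\omega'\in I$, equal or distinct, satisfy $\omega\sim\omega'$.*
- ***No:*** *for all $X,Y\subseteq\Omega$ of size greater than $\eta n$, some $\omega\in X$ and $\omega'\in Y$ satisfy $\omega\sim\omega'$.*

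*Proof of Lemma 7.* Choose an integer $t$ with $(2/3)^t\le\eta$, and apply Lemma 6 with $\delta=\eta/(4t)$. Let $\Omega=\mathcal E^t\times\mathcal E^t$. Define $(e,f)\sim(e',f')$ if
$$e_i\cap f_i'\ne\emptyset\quad\text{and}\quad f_i\cap e_i'\ne\emptyset\qquad\text{for all }i\in[t].$$

In the Yes case, label a hyperedge $0$ if it lies in $T_0$ and $1$ if it lies in $T_1$. Intersecting labeled hyperedges have the same label. Let $I$ consist of the pairs $(e,f)$ whose coordinates are all labeled and for which the label string of $e$ is lexicographically smaller than that of $f$. The relation exchanges the two strings, so no elements of $I$ are related.

A uniformly random element of $\Omega$ has an unlabeled coordinate with probability at most $4t\delta=\eta$. It has two equal label strings with probability at most $(\frac12+\delta)^t\le\eta$. By symmetry, exactly half of the remaining elements lie in $I$. This gives the required size.

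In the No case, any family of more than $\delta|\mathcal E|$ hyperedges covers more than half the vertices. Any two such families therefore contain a pair of intersecting hyperedges, one from each.

We claim that any two subsets of $\mathcal E^m$ of density greater than $m\delta$ contain tuples, one from each, that intersect in every coordinate. We have just proved this for $m=1$. For $m>1$, consider the first coordinates whose fibers have density greater than $(m-1)\delta$. In each of the two subsets, these coordinates form a family of density greater than $\delta$. Choose an intersecting pair from the two families, and apply induction to their fibers.

Finally, apply the claim with $m=2t$ to $X$ and to the set obtained from $Y$ by exchanging the two halves of each element. ∎

*Proof of Theorem 1.* Take an instance from Lemma 7, and let $N=\lceil n/\eta^2\rceil$. Create $k+1$ *layers*, numbered $0,\dots,k$. Each layer contains a cloud of $N$ vertices for every $\omega\in\Omega$. Layers 0 and 1 have color 1, and layer $j\ge2$ has color $j$.

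Join two clouds completely if they have different colors and their elements are related. Attach a new leaf of color 2 to each vertex of color 1. These $2nN$ pendant edges form a matching. All costs and weights are 1, and $U=nN$. The graph is simple and properly $k$-colored.

In the Yes case, select the clouds of $\Omega\setminus I$ in every layer. Only $2|I|N\le U$ pendant edges remain uncovered. Hence
$$\mathrm{OPT}\le(k+1)\big(\tfrac12+\eta\big)nN.$$

In the No case, fix a feasible set. Call a cloud *open* if more than $\eta N$ of its vertices are unselected. Call a layer *open* if it has more than $\eta n$ open clouds. A layer that is not open contains at least $(1-2\eta)nN$ selected vertices.

Two open layers of different colors would contain open clouds with related elements. These clouds would leave more than $\eta^2N^2\ge U$ edges uncovered. All open layers therefore have the same color.

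If no layer of color 1 is open, then at least $k$ layers are not open. Otherwise, the $k-1$ layers $2,\dots,k$ are not open, and covering at least $nN$ pendant edges requires $nN$ further vertices. In both cases,
$$\mathrm{OPT}\ge k(1-2\eta)nN.$$
The ratio of the two bounds tends to $2k/(k+1)$ as $\eta\to0$. ∎

## References

Ageev AA, Sviridenko MI (2004) Pipage rounding: A new method of constructing algorithms with proven performance guarantee. *J. Combin. Optim.* 8.

Apollonio N, Simeone B (2014a) The maximum vertex coverage problem on bipartite graphs. *Discrete Appl. Math.* 165.

Apollonio N, Simeone B (2014b) Improved approximation of maximum vertex coverage problem on bipartite graphs. *SIAM J. Discrete Math.* 28.

Bar-Yehuda R (2001) Using homogeneous weights for approximating the partial cover problem. *J. Algorithms* 39.

Bshouty NH, Burroughs L (1998) Massaging a linear programming solution to give a 2-approximation for a generalization of the vertex cover problem. *Proc. STACS*.

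Caskurlu B, Mkrtchyan V, Parekh O, Subramani K (2017) Partial vertex cover and budgeted maximum coverage in bipartite graphs. *SIAM J. Discrete Math.* 31.

Doron-Arad I, Shachnai H (2025) Tight bounds for budgeted maximum weight independent set in bipartite and perfect graphs. *Discrete Appl. Math.*

Halperin E, Srinivasan A (2002) Improved approximation algorithms for the partial vertex cover problem. *Proc. APPROX*.

Hochbaum DS (1983) Efficient bounds for the stable set, vertex cover and set packing problems. *Discrete Appl. Math.* 6.

Hochbaum DS (1998) The $t$-vertex cover problem: Extending the half integrality framework with budget constraints. *Proc. APPROX*.

Joret G, Vetta A (2015) Reducing the rank of a matroid. *Discrete Math. Theor. Comput. Sci.* 17.

Khot S (2006) Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and bipartite clique. *SIAM J. Comput.* 36.

Khot S, Regev O (2008) Vertex cover might be hard to approximate to within $2-\varepsilon$. *J. Comput. System Sci.* 74.

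Könemann J, Parekh O, Segev D (2011) A unified approach to approximating partial covering problems. *Algorithmica* 59.

Manurangsi P (2018) Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the Small Set Expansion Hypothesis. *Algorithms* 11(1):10.

Manurangsi P (2019) A note on Max $k$-Vertex Cover: Faster FPT-AS, smaller approximate kernel and improved approximation. *Proc. SOSA*. arXiv:1810.03792.

Mestre J (2008) Lagrangian relaxation and partial cover. *Proc. STACS*.

Nemhauser GL, Trotter LE (1975) Vertex packings: Structural properties and algorithms. *Math. Programming* 8.

Paschos VT (2019) A polynomial time approximation schema for maximum $k$-vertex cover in bipartite graphs. arXiv:1909.08435.

Raghavendra P, Steurer D (2010) Graph expansion and the Unique Games Conjecture. *Proc. STOC*.
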